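\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,paralist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{datastructure}[theorem]{Data-Structure}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dF}{\mathsf{d}_{\mathcal F}}
\newcommand{\opt}{\delta^{*}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Decider}{\textsf{Decider}}
\newcommand{\Advance}{\textsf{advance}}
\newcommand{\Null}{\textsf{null}}

\title{The Greedy Jaywalker --\\
A Simpler Way to Approximate the Fr\'echet Distance with Shortcuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

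\begin{document}
\maketitle

\begin{abstract}
Driemel and Har-Peled showed that the Fr\'echet distance between two
$c$-packed curves, one of which may be shortcut between its vertices any
number of times, can be $(3+\eps)$-approximated in near-linear time. We
give a shorter proof, with a slightly better running time. It uses no
free-space diagram and no curve simplification. Its ingredients are:
\begin{compactenum}[\quad(A)]
\item A greedy decision procedure whose state is one position on each curve.
\item A small set of witness points that stands in for a subcurve when it
is compared with a segment.
\item A lemma showing that the distance is, up to a polynomial factor, a
length times an angle, both read off the input.
\end{compactenum}
The decision procedure takes near-linear time for arbitrary polygonal
curves. Packedness is needed only to list the vertex-edge distances.
\end{abstract}

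\section{Introduction}

The Fr\'echet distance compares two curves in a way that respects the order
of their points. A person walks along one curve and a dog along the other,
neither may back up, and we ask for the shortest leash that gets both to
the end. One bad measurement can make this leash arbitrarily long. Driemel
and Har-Peled~\cite{DH13} therefore allowed the dog to cut straight across
from any vertex of its curve to any later vertex.

\paragraph{The task at hand.}
The input consists of polygonal curves $X$ and $Y$ in $\R^d$, with $n$
vertices in total, where $d$ is a constant. We may delete any interior
vertices of $Y$, and we want the remaining curve to be as close to $X$ as
possible. The smallest achievable Fr\'echet distance is the (directed,
vertex-restricted) \emph{shortcut Fr\'echet distance}.

\paragraph{Input model.}
A curve is \emph{$c$-packed} if, for every $r$, it travels a distance of at
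most $cr$ inside any ball of radius $r$~\cite{DHW12}. The main theorem
of~\cite{DH13} states that for two such curves a $(3+\eps)$-approximation,
together with a shortcut curve and a matching that achieve it, can be
computed in time
\begin{equation}\label{eq:old}
O\bigl(c^2 n\log^2 n\,(\log n+\eps^{-2d}\log(1/\eps))\bigr).
\end{equation}

\paragraph{Challenge and ideas.}
The proof in~\cite{DH13} simplifies both curves so that their free-space
diagram becomes sparse, finds the nonempty cells by low-density range
searching, and propagates reachability through them with a dynamic range
tree. Shortcuts become tunnels in the diagram, and a three-stage data
structure estimates their prices. Finding the optimal leash length then
requires a study of tunnel families and of the events that they cause.

We observe that one reachable position is enough. Go through the vertices
of $Y$ in order, and use each one to move as far along $X$ as possible.
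This greedy walk never falls behind the optimal one. Indeed, if it stands
in the middle of an optimal shortcut, it can head for the end of that
shortcut with a leash three times as long.

A greedy step has to compare subcurves of $X$ with a segment. When such a
comparison fails, two vertices are to blame. For each node of a binary tree
on $X$ we record the vertices to blame for $O(\eps^{-2d})$ test segments.
A step then runs the ordinary linear scan on the recorded points only.

It remains to find the right leash length. Binary search removes a
polynomial factor cheaply, so a very crude estimate suffices. We show that
the optimum is within a polynomial factor of a length times an angle.
Such products form a sorted matrix, and no critical events have to be
classified.

\subsection*{Our results}
\begin{compactenum}[(A)]
\item \textbf{Approximating the shortcut Fr\'echet distance.}
We prove the theorem of~\cite{DH13} with a deterministic algorithm whose
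running time,
\[
O\bigl(n\log^2 n\,(c+\log n+\eps^{-2d}\log(1/\eps))\bigr),
\]
is within the bound~\eqref{eq:old}; see Theorem~\ref{thm:main}. Apart from
standard properties of the Fr\'echet distance, the only result used without
proof is selection in a sorted matrix.

\item \textbf{Deciding without packedness.}
The $(3+\eps)$-approximate decision problem can be solved in
$O(\eps^{-2d}n\log^2 n)$ time for arbitrary polygonal curves; see
Lemma~\ref{lem:decider}. For integer coordinates this extends to the
optimization problem; see Remark~\ref{rem:integer}.
\end{compactenum}

\paragraph{Related work.}
The only other version of the proof that we know of is in Driemel's
thesis~\cite{Dri13}, where, as noted in~\cite{DH13}, a balanced search tree
replaces the range tree. Buchin, Driemel and Speckmann~\cite{BDS14} solve
the decision problem exactly in the plane in $O(n^3\log n)$ time, keeping a
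rightmost reachable point for every vertex of $Y$. Fox et
al.~\cite{FNPR24} obtain $O(n^3)$ time in any dimension. If shortcuts may
start and end inside edges, the problem is NP-hard~\cite{BDS14}. Conradi
and Driemel~\cite{CD22} give approximate deciders for that variant, using
the data structure of~\cite{DH13}.

\paragraph{Previous work on the ingredients.}
Ben Avraham et al.~\cite{BFKKS15} use a greedy walk for the discrete and
semi-continuous problems, in which the dog jumps and no shortcut segment
has to be matched. Our decider combines such a walk with the factor-three
observation of~\cite{DH13}, which we reprove as Lemma~\ref{lem:three}. A
tree of subcurves with grids around their endpoints also appears
in~\cite{DH13}. We store witness points in it instead of tables of
distances, in the spirit of coresets~\cite{AHV04}.

Searching over approximate pairwise distances is
standard~\cite{AHKWW06,DHW12}, and Lemma~\ref{lem:gaps} is folklore.
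Lemma~\ref{lem:pairs} is not new either. It is the pair recursion of
Callahan and Kosaraju~\cite{CK95}, which was applied to packed curves by
Agarwal et al.~\cite{AFPY16} and, with a sharper bound, by Blank et
al.~\cite{BDHR26}. We include short proofs of both lemmas.

\paragraph{Organization.}
Section~\ref{sec:prelim} contains definitions and tools.
Section~\ref{sec:algo} describes the algorithm, and
Section~\ref{sec:analysis} analyzes it. Section~\ref{sec:ds} implements the
greedy step, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
We work in the real RAM. The vertices of $Y$ are $y_1,\dots,y_m$, with
$m\ge2$. We drop the zero-length edges of $X$ and parameterize
$X\colon[0,L]\to\R^d$ by arc length. Parameters of $X$ are called
\emph{times}, and $X[s,t]$ is the subcurve between times $s\le t$. We
assume $L>0$, since otherwise the segment $y_1y_m$ is optimal. In
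particular, $c\ge1$. Segments are directed and may be degenerate. For
$\sigma=pq$ we write $\sigma(\lambda)=(1-\lambda)p+\lambda q$.

\subsection{Background and standard definitions}

A \emph{matching} of two curves is a pair of continuous, nondecreasing,
surjective reparameterizations. Its \emph{width} is the largest distance
between two matched points. The \emph{Fr\'echet distance} $\dF$ is the
smallest width of a matching. For polygonal curves the minimum is attained,
and $\dF$ satisfies the triangle inequality~\cite{AG95}.

\begin{observation}\label{obs:seg}
If corresponding endpoints of two segments $\sigma$ and $\sigma'$ are
within distance $r$, then, by convexity,
$\norm{\sigma(\lambda)-\sigma'(\lambda)}\le r$ for all $\lambda\in[0,1]$.
\end{observation}

\subsection{The shortcut Fr\'echet distance}

\begin{defn}
A \emph{shortcut curve} of $Y$ is a polygonal curve
$Z=y_{j_0}y_{j_1}\cdots y_{j_h}$ with $1=j_0<\dots<j_h=m$. The
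\emph{shortcut Fr\'echet distance} $\opt$ is the minimum of $\dF(X,Z)$ over
all shortcut curves.
\end{defn}

A \emph{$\delta$-schedule} for $Z=z_0\cdots z_h$ is a sequence of times
$0=t_0\le\dots\le t_h=L$ such that
$\dF(X[t_{i-1},t_i],z_{i-1}z_i)\le\delta$ for all $i$. Cutting and
concatenating matchings shows that a $\delta$-schedule exists if and only
if $\dF(X,Z)\le\delta$.

\subsection{Curves and segments}

\begin{lemma}\label{lem:three}
If $\dF(X[a,b],zy)\le\delta$ and $s\in[a,b]$, then
$\dF(X[s,b],py)\le2\delta+\norm{X(s)-p}$ for every point $p$.
\end{lemma}
\begin{proof}
Let $z'$ be a point of $zy$ matched to $X(s)$. Then
$\dF(X[s,b],z'y)\le\delta$, and Observation~\ref{obs:seg} gives
$\dF(z'y,py)\le\norm{z'-p}\le\delta+\norm{X(s)-p}$.
\end{proof}

\begin{defn}
A sequence of points $p_1,\dots,p_k$ \emph{follows} a segment $\sigma$
\emph{within $r$} if there are $0\le\lambda_1\le\dots\le\lambda_k\le1$ with
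$\norm{p_i-\sigma(\lambda_i)}\le r$ for all $i$. A polygonal curve follows
$\sigma$ within $r$ if its vertex sequence does.
\end{defn}

\begin{lemma}\label{lem:follow}
\begin{inparaenum}[(i)]
\item If a polygonal curve $P$ follows $\sigma$ within $r$, then so does
every sequence of points taken in order along $P$, and hence every subcurve.
\item We have $\dF(P,\sigma)\le r$ if and only if $P$ follows $\sigma$
within $r$ and its endpoints are within $r$ of the corresponding endpoints
of $\sigma$.
\item Given $p_1,\dots,p_k$, $\sigma$ and $r$, one can find in $O(k)$ time
either the values $\lambda_i$ or a \emph{witness}, that is, a subsequence
of at most two points that does not follow $\sigma$ within $r$.
\end{inparaenum}
\end{lemma}
\begin{proof}
Match each edge $p_ip_{i+1}$ of $P$ linearly to
$\sigma(\lambda_i)\sigma(\lambda_{i+1})$. The width is at most $r$ by
Observation~\ref{obs:seg}, which gives~(i). Under the endpoint condition we
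may first reset $\lambda_1=0$ and $\lambda_k=1$, regarding a one-point
curve as having two equal vertices. This gives one direction of~(ii), and
the other is immediate.

For~(iii), each set
$I_j=\{\lambda\in[0,1]:\norm{p_j-\sigma(\lambda)}\le r\}$ is an interval.
Scan the points and set $\lambda_j=\max_{i\le j}\min I_i$. This succeeds
unless some $I_j$ is empty, or $\min I_i>\max I_j$ for some $i<j$. Then
$p_j$, or the pair $p_i,p_j$, is a witness.
\end{proof}

\subsection{Building blocks for the algorithm}

The following data structure performs one greedy step. It is constructed in
Section~\ref{sec:ds}.

\begin{datastructure}\label{ds:advance}
Let $\delta>0$ and $0<\eps\le1$, and put $\eta=\eps\delta/4$ and
$\rho=3\delta+2\eta$. Any polygonal curve $X$ can be preprocessed in
$O(\eps^{-2d}n\log n)$ time for queries $\Advance(s,p,y)$, where $s$ is a
time and $p,y$ are points with $\norm{X(s)-p}\le\rho$. A query takes
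$O(\eps^{-2d}\log^2n)$ time and returns $\Null$ or a time $t\ge s$, with
the following guarantees.
\begin{compactenum}[\quad(i)]
\item If $t$ is returned, then $\norm{X(t)-y}\le\delta+2\eta$ and
$\dF(X[s,t],py)\le\rho+2\eta=(3+\eps)\delta$.
\item If some $t^*\ge s$ satisfies $\norm{X(t^*)-y}\le\delta$ and
$\dF(X[s,t^*],py)\le\rho$, then a time $t\ge t^*$ is returned.
\end{compactenum}
\end{datastructure}

The remaining tools serve the search for $\opt$. A set of positive numbers
\emph{$K$-approximates} a number $x>0$ if it has an element in $[x/K,Kx]$.

\begin{lemma}\label{lem:gaps}
Given at most $n$ points in $\R^d$, one can compute in $O(n\log n)$ time a
set of $O(n)$ numbers that $dn$-approximates every positive distance
between them.
\end{lemma}
\begin{proof}
Sort the points by each coordinate, and output the positive gaps between
consecutive values. Distinct points $p,q$ differ by at least $\norm{p-q}/d$
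in some coordinate. This difference is a sum of fewer than $n$ gaps, and
the largest of them lies between $\norm{p-q}/(dn)$ and $\norm{p-q}$.
\end{proof}

\begin{lemma}\label{lem:pairs}
If $X$ and $Y$ are $c$-packed, one can compute in $O(cn\log n)$ time a set
of $O(\min(cn\log n,n^2))$ numbers that $2$-approximates every positive
distance between an edge of $X$ and a vertex of $Y$.
\end{lemma}
\begin{proof}
Build balanced binary trees on the sequence of edges of $X$ and on the
sequence of vertices of $Y$. The \emph{size} of an internal node is the
length of the subcurve that it spans, and a leaf has size $0$. Start with
the pair of roots. Given a pair of nodes, let $\mu$ be the larger size, and
let $D$ be the distance between their first leaves. If $D<4\mu$, split a
node of size $\mu$ into its children and recurse on the two resulting
pairs. Otherwise stop, and output $D$ if it is positive. In that case all
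edge-vertex distances below the pair lie in
$[D-2\mu,D+2\mu]\subseteq[D/2,2D]$.

No pair is visited twice, so it suffices to show that a node $P$, of either
tree, is split in $O(c\log n)$ pairs. Let $\mu$ be its size and $o$ the
first point of its subcurve. Suppose that $P$ is split while paired with a
node $Q$ that has a parent $Q'$. Then $Q'$ was split while paired with $P$
or an ancestor of $P$, so its subcurve has length at least $\mu$. This
subcurve comes within $5\mu$ of $o$, and therefore has length at least
$\mu$ inside the ball of radius $6\mu$ around $o$. Nodes of equal depth
share no edge, so there are at most $6c$ such nodes $Q'$ at each depth.
\end{proof}

\begin{fact}[\cite{FJ84}]\label{fact:select}
Suppose that an $a\times b$ matrix has sorted rows and columns, and that
each entry can be evaluated in constant time. Then the entry of any given
rank can be found deterministically in $O(a+b)$ time.
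\end{fact}

\section{Approximating the shortcut Fr\'echet distance}\label{sec:algo}

\subsection{The decision algorithm}

The decision procedure is shown in Figure~\ref{fig:decider}. Its state is a
time $s$ on $X$ and the last vertex $p$ of $Y$ that it has kept.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.88\linewidth}
$\Decider(\delta,\eps)$
\begin{compactenum}[1.]
\item If $\norm{X(0)-y_1}>\delta$, reject.
\item Build Data-Structure~\ref{ds:advance}. Set $s\gets0$, $p\gets y_1$,
and start $Z$ with $y_1$ at time $0$.
\item For $j=2,\dots,m$:\\
\hspace*{1.5em}$t\gets\Advance(s,p,y_j)$.\\
\hspace*{1.5em}If $t\ne\Null$, append $y_j$ to $Z$ at time $t$, and set
$s\gets t$, $p\gets y_j$.
\item If the last query returned $L$, accept and output $Z$ with its times.
Otherwise reject.
\end{compactenum}
\end{minipage}}
\caption{The greedy decision procedure.}\label{fig:decider}
\end{figure}

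\subsection{The main algorithm}\label{sec:main}

We may assume $\eps\le1$. Let $A$ consist of the output of
Lemma~\ref{lem:gaps} for the vertices of both curves, together with the
output of Lemma~\ref{lem:pairs}. Let $B$ consist of the output of
Lemma~\ref{lem:gaps} for the unit direction vectors of the edges of $X$,
together with the number $1$. The \emph{candidates} $w_1\le\dots\le w_N$
are the products $ab$ with $a\in A$ and $b\in B$. We do not list them.
Instead we sort $A$ and $B$, and access $w_i$ through
Fact~\ref{fact:select}.

Put $K=20d^2n^3$. To \emph{test} a value $\delta$ means to call
$\Decider(\delta,1)$. Each binary search below keeps a rejected lower end
and an accepted upper end until the two are adjacent. This does not require
the answers to be monotone.
\begin{enumerate}[Step 1.]
\item Test $w_1/(5K)$. If it is accepted, return the resulting curve and
the distance $0$.
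\item By binary search with tests, find $i$ such that $w_i$ is rejected and
$w_{i+1}$ is accepted. Here the sentinel $w_0=0$ counts as rejected, and
$w_{N+1}=\infty$ as accepted.
\item Test $2^kw$ for each $w\in\{w_i,w_{i+1}\}$ that is not a sentinel and
each integer $k$ with $|k|\le\lceil\log_2K\rceil$. Let $\Delta$ be the
smallest accepted value.
\item Let $\eps'=\eps/5$ and $\delta_k=(1+\eps')^k\Delta/4$, for
$k=0,\dots,\lceil\log_{1+\eps'}16\rceil$. By binary search with
$\Decider(\cdot,\eps')$, counting $\delta_0$ as rejected, find $k$ such
that $\delta_k$ is rejected and $\delta_{k+1}$ is accepted. Return the
curve found for $\delta_{k+1}$ and the value $(3+\eps')\delta_{k+1}$.
\end{enumerate}

\section{Analysis}\label{sec:analysis}

\subsection{Analysis of the decision procedure}

\begin{lemma}\label{lem:decider}
For arbitrary polygonal curves, $\delta>0$ and $0<\eps\le1$, the procedure
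$\Decider(\delta,\eps)$ takes $O(\eps^{-2d}n\log^2n)$ time. If it accepts,
it outputs a shortcut curve with a $(3+\eps)\delta$-schedule. If
$\delta\ge\opt$, it accepts.
\end{lemma}
\begin{proof}
By guarantee~(i) of Data-Structure~\ref{ds:advance}, the invariant
$\norm{X(s)-p}\le\delta+2\eta$ holds throughout, so all queries are legal.
The same guarantee shows that, on acceptance, the recorded times form a
$(3+\eps)\delta$-schedule. There are fewer than $n$ queries, which gives
the running time.

Now let $y_{j_0}\cdots y_{j_h}$ be a shortcut curve with a
$\delta$-schedule $t_0,\dots,t_h$. Then line~1 does not reject. We show by
induction that $s\ge t_i$ once $y_{j_i}$ has been handled. This holds for
$i=0$. Since $s$ never decreases, we have $s\ge t_{i-1}$ just before
$y_{j_i}$ is handled. If $s>t_i$, there is nothing to prove. Otherwise
$s\in[t_{i-1},t_i]$, and Lemma~\ref{lem:three} gives
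\[
\dF\bigl(X[s,t_i],\,p\,y_{j_i}\bigr)\le2\delta+(\delta+2\eta)=\rho .
\]
Also $\norm{X(t_i)-y_{j_i}}\le\delta$, so by guarantee~(ii) the query
returns a time $t\ge t_i$. For $i=h$ the case $s>t_h=L$ cannot occur, so
the last query returns $L$.
\end{proof}

\subsection{Analysis -- understanding the candidate values}

A \emph{length} is the distance between two input vertices, or between a
vertex of $Y$ and an edge of $X$. A \emph{turn} is either the number $1$ or
the distance $\norm{u-u'}$ between the unit directions of two edges of $X$.

\begin{lemma}\label{lem:product}
Let $Z$ be a shortcut curve with $\delta=\dF(X,Z)>0$. Then the product of
some length and some turn lies in $[\delta/(20n),\,17\delta]$.
\end{lemma}
\begin{proof}
Put $\gamma=\delta/(20n)$, and suppose that the claim fails. As $1$ is a
turn, this means:
\begin{equation}\label{eq:gap}
\text{a length, or a length times a turn, that is at most $17\delta$ is
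less than $\gamma$.}
\end{equation}
Let $t_0,\dots,t_h$ be a $\delta$-schedule for $Z=z_0\cdots z_h$. We
construct a better schedule.

\smallskip\noindent\emph{Moving the times.}
Let $t'_0=0$ and $t'_h=L$. For $0<i<h$, take an edge of $X$ that contains
the time $t_i$, and let $t'_i$ be the time at which this edge is closest to
$z_i$. Projection onto a segment does not increase distances, so
$|t'_i-t_i|\le\delta$. For every $i$, the distance $\norm{X(t'_i)-z_i}$ is
a length and is at most $\delta$, so it is less than $\gamma$.

To restore the order, put $s_i=\max_{k\le i}t'_k$. Since the $t_i$ are
nondecreasing, we still have $|s_i-t_i|\le\delta$. If $s_i=t'_k$, then
\[
\norm{z_k-z_i}\le\norm{z_k-X(s_i)}+|s_i-t_i|+\norm{X(t_i)-z_i}
\le\gamma+2\delta,
\]
so $\norm{z_k-z_i}<\gamma$ by~\eqref{eq:gap}. Hence
$\norm{X(s_i)-z_i}\le2\gamma$ for all $i$.

\smallskip\noindent\emph{The pieces are almost straight.}
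Fix $i$, and let $P=X[s_{i-1},s_i]$ and $\sigma=z_{i-1}z_i$. We claim that
$\dF(P,\sigma)\le(18n+2)\gamma$. This is clear if $P$ is a point. Otherwise,
clamping the times of the vertices of $P$ to $[t_{i-1},t_i]$ preserves
their order and moves each by at most $\delta$. So $P$ follows $\sigma$
within $2\delta$.

Let $u$ be the unit direction of $\sigma$, chosen arbitrarily if $\sigma$
is a point. Consider an edge $f$ of $P$, with Euclidean length $|f|$ and
unit direction $u_f$. The vector $|f|u_f$ is within $4\delta$ of $\alpha u$
for some $\alpha\ge0$. Then $|f|$ and $\alpha$ differ by at most $4\delta$,
so $|f|\,\norm{u_f-u}\le8\delta$. Let $e$ be the longest edge of $P$. The
turn $\theta_f=\norm{u_f-u_e}\le2$ satisfies
\[
|f|\,\theta_f\le|f|\,\norm{u_f-u}+|e|\,\norm{u_e-u}\le16\delta .
\]
Both endpoints of $f$ are within $2\gamma$ of input vertices, so some
length $a$ differs from $|f|$ by at most $4\gamma$. Thus
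$a\theta_f\le16\delta+8\gamma\le17\delta$. By~\eqref{eq:gap} we get
$a\theta_f<\gamma$, and therefore $|f|\,\theta_f\le9\gamma$.

Summing over the edges of $P$ shows that $X(t)$ is within $9n\gamma$ of
$X(s_{i-1})+(t-s_{i-1})u_e$, for all $t\in[s_{i-1},s_i]$. The latter point
traces a segment whose endpoints are within $9n\gamma+2\gamma$ of those of
$\sigma$. The claim follows from Observation~\ref{obs:seg}.

\smallskip
Consequently $\dF(X,Z)\le(18n+2)\gamma<\delta$, a contradiction.
\end{proof}

The set $A$ $dn$-approximates every positive length, and $B$ does the same
for every positive turn. This gives the following.

\begin{corollary}\label{cor:cand}
For every shortcut curve $Z$ with $\dF(X,Z)>0$, the candidates
$K$-approximate $\dF(X,Z)$.
\end{corollary}

\subsection{Result}

\begin{theorem}\label{thm:main}
Let $X$ and $Y$ be $c$-packed polygonal curves in $\R^d$ with $n$ vertices
in total, and let $0<\eps\le1$. The algorithm of Section~\ref{sec:main}
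computes a value in $[\opt,(3+\eps)\opt]$, where $\opt$ is their shortcut
Fr\'echet distance, in time
\[
O\bigl(n\log^2n\,(c+\log n+\eps^{-2d}\log(1/\eps))\bigr).
\]
Within the same time one obtains a shortcut curve of $Y$, and a matching of
it with $X$ whose width is at most this value.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:decider}, a rejected value is less than $\opt$, and an
accepted test of $\delta$ yields a shortcut curve $Z$ with
$\opt\le\dF(X,Z)\le4\delta$.

If Step~1 accepts, then $\dF(X,Z)<w_1/K$, so $\dF(X,Z)=0$ by
Corollary~\ref{cor:cand}. Matching the two curves by arc length then has
width $0$. Otherwise $\opt>0$, and the corollary provides a candidate
$w\in[\opt/K,K\opt]$.

After Step~2 we have $w_i<\opt\le4w_{i+1}$. If $w\le w_i$, then
$\opt/K\le w_i<\opt$. Otherwise $\opt/4\le w_{i+1}\le w\le K\opt$. In both
cases Step~3 tests a value in $[\opt,2\opt]$, and this value is accepted.
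Hence $\Delta/2\le\opt\le4\Delta$. In Step~4, therefore, the first value is
less than $\opt$ and the last one is accepted. The search ends with
$\delta_k<\opt$, and its curve $Z$ satisfies
\[
\opt\le\dF(X,Z)\le(3+\eps')\delta_{k+1}\le(3+\eps')(1+\eps')\opt
\le(3+\eps)\opt .
\]
Applying Lemma~\ref{lem:follow} to each piece of the schedule of $Z$
produces the matching in $O(n)$ total time.

Computing and sorting $A$ and $B$ takes $O(cn\log^2n)$ time, and so do the
$O(\log n)$ selections. Steps 1--3 make $O(\log n)$ tests, each of cost
$O(n\log^2n)$. Step~4 makes $O(1+\log(1/\eps))$ calls, each of cost
$O(\eps^{-2d}n\log^2n)$.
\end{proof}

\begin{remark}\label{rem:integer}
Packedness was used only in Lemma~\ref{lem:pairs}. Suppose instead that the
curves are arbitrary, with integer coordinates of absolute value at most
$M$, where $M\ge4$. Squared lengths, and squared sines of angles between
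edges, are then rationals with denominators $O(M^4)$. So every positive
product of a length and a turn lies between $M^{-O(1)}$ and $M^{O(1)}$, and
the $O(\log M)$ powers of two in this range can serve as the candidates.
The theorem then holds with $\log\log M$ in place of $c$.
\end{remark}

\section{A data structure for the greedy step}\label{sec:ds}

It remains to construct Data-Structure~\ref{ds:advance}. Recall that
$\eta=\eps\delta/4$ and $\rho=3\delta+2\eta$, so $\rho+2\eta\le4\delta$.

\subsection{The data structure}

\paragraph{Preprocessing.}
For a vertex $x$ of $X$, let $G(x)$ be a grid of $O(\eps^{-d})$ points such
that every point within $9\delta$ of $x$ is within $\eta$ of a grid point.
Build a balanced binary tree on the edges of $X$, and call the subcurves of
its nodes \emph{blocks}. The \emph{sketch} of a block $P$ from $x$ to $x'$
consists of the following points, stored with their times in order
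along~$P$:
\begin{compactenum}[\quad(a)]
\item the endpoints $x$ and $x'$;
\item for each $(g,g')\in G(x)\times G(x')$ such that $P$ does not follow
$gg'$ within $\rho+\eta$, a witness from Lemma~\ref{lem:follow}(iii);
\item for each $g'\in G(x')$, the last point of $P$ within $\delta+\eta$ of
$g'$, if there is one.
\end{compactenum}
Any subcurve $X[s,r]$ splits into $O(\log n)$ \emph{pieces}, namely blocks
and at most two (possibly degenerate) parts of edges. Its sketch consists
of its endpoints and the sketches of these blocks, with shared endpoints
listed once.

\paragraph{Answering a query.}
Consider the query $\Advance(s,p,y)$. Call a time $r\ge s$ \emph{good} if
the sketch of $X[s,r]$ follows $py$ within $\rho$. The time $s$ is good,
since $\norm{X(s)-p}\le\rho$.

We first choose a good time $r$. If $L$ is good, let $r=L$. Otherwise, do a
binary search over $s$ and the times of the later vertices, to find
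consecutive times $a<b$ such that $a$ is good and $b$ is not. Let $a'$ be
the last time in $[a,b]$ at which $X$ is within $\delta$ of $y$. Set $r=a'$
if $a'$ exists and is good, and $r=a$ otherwise.

Now collect the times in the sketch of $X[s,r]$. For each piece that is a
part of an edge, also collect its last time within $\delta$ of $y$, if
there is one. Return the largest collected time $t$ with
$\norm{X(t)-y}\le\delta+2\eta$, or $\Null$ if there is none.

\subsection{Analysis}

\paragraph{Preprocessing and query time.}
The sketch of a block with $k$ edges has $O(\eps^{-2d})$ points and is
computed in $O(\eps^{-2d}k)$ time. Over the whole tree this is
$O(\eps^{-2d}n\log n)$. A query checks $O(\log n)$ times for goodness, and
each check scans $O(\eps^{-2d}\log n)$ points using
Lemma~\ref{lem:follow}(iii).

\begin{lemma}\label{lem:sketch}
If $X[s,r]$ follows $py$ within $\rho$, then $r$ is good. If $r$ is good,
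then $X[s,r]$ follows $py$ within $\rho+2\eta$.
\end{lemma}
\begin{proof}
The first claim is Lemma~\ref{lem:follow}(i). For the second, fix an
ordered assignment of the points of the sketch to points of $py$ within
distance $\rho$. Let $P$ be a piece, and let $q,q'$ be the points assigned
to its endpoints $x,x'$. It suffices to show that
$\dF(P,qq')\le\rho+2\eta$, since these matchings can be concatenated. For a
part of an edge this is Observation~\ref{obs:seg}.

For a block, choose $g\in G(x)$ and $g'\in G(x')$ within $\eta$ of $q$ and
$q'$, respectively. The sketch of $P$ follows $qq'$ within $\rho$, so it
follows $gg'$ within $\rho+\eta$. It therefore contains no witness for
$gg'$. By~(b), the block $P$ itself follows $gg'$ within $\rho+\eta$, and
hence follows $qq'$ within $\rho+2\eta$. Now apply
Lemma~\ref{lem:follow}(ii).
\end{proof}

\begin{lemma}
The query satisfies both guarantees of Data-Structure~\ref{ds:advance}.
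\end{lemma}
\begin{proof}
(i) Since $r$ is good, $X[s,r]$ follows $py$ within $\rho+2\eta$, and so
does its subcurve $X[s,t]$. The endpoints of this subcurve are within
$\rho$ of $p$ and $y$, so Lemma~\ref{lem:follow}(ii) applies.

(ii) We first show that $t^*\le r$. This is clear if $L$ is good. Otherwise
$t^*<b$, because all times in $[s,t^*]$ are good by Lemma~\ref{lem:sketch}.
If $t^*\le a$, we are done. If $t^*>a$, then $a'$ exists, $a'\ge t^*$, and
the segment $X[t^*,a']$ lies within $\delta$ of $y$. Matching this segment
to $y$ shows that $\dF(X[s,a'],py)\le\rho$. So $a'$ is good and
$r=a'\ge t^*$.

Let $P$ be a piece of $X[s,r]$ that contains the time $t^*$. If $P$ is a
part of an edge, then a time $t\ge t^*$ with $\norm{X(t)-y}\le\delta$ is
collected. Otherwise $P$ is a block, with last point $x'$. Since $X[s,r]$
follows $py$ within $4\delta$, there are points $q,q'$, in this order on
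$py$, within $4\delta$ of $X(t^*)$ and $x'$, respectively. Then
\[
\norm{x'-y}\le4\delta+\norm{q'-y}\le4\delta+\norm{q-y}\le9\delta ,
\]
so some $g'\in G(x')$ is within $\eta$ of $y$. The point $X(t^*)$ is within
$\delta+\eta$ of $g'$. By~(c), the sketch contains a time $t\ge t^*$ with
$\norm{X(t)-g'}\le\delta+\eta$, and thus $\norm{X(t)-y}\le\delta+2\eta$. In
both cases the returned time is at least $t^*$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusions}\label{sec:concl}

When the number of shortcuts is unlimited, a single greedy pass solves the
decision problem up to a factor of $3+\eps$, for any two polygonal curves.
The walk does not economize on shortcuts, so the argument does not cover
the variant with at most $k$ shortcuts, which~\cite{DH13} mentions in a
remark. Our sketches also serve only one threshold at a time, and do not
replace the general query structures of that paper.

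Two questions remain. Can Lemma~\ref{lem:pairs} be avoided, to give a
near-linear bound in $n$ alone for arbitrary curves with real coordinates?
And can a walk that keeps a few positions, rather than one, beat the factor
$3$?

\begin{thebibliography}{AHKWW06}\small

\bibitem[AFPY16]{AFPY16}
P.~K. Agarwal, K.~Fox, J.~Pan, and R.~Ying.
Approximating dynamic time warping and edit distance for a pair of point
sequences. In \emph{Proc. 32nd Sympos. Comput. Geom.}, 2016.

\bibitem[AG95]{AG95}
H.~Alt and M.~Godau.
Computing the Fr\'echet distance between two polygonal curves.
\emph{Internat. J. Comput. Geom. Appl.}, 5:75--91, 1995.

\bibitem[AHKWW06]{AHKWW06}
B.~Aronov, S.~Har-Peled, C.~Knauer, Y.~Wang, and C.~Wenk.
Fr\'echet distance for curves, revisited.
In \emph{Proc. 14th European Sympos. Algorithms}, 2006. arXiv:1504.07685.

\bibitem[AHV04]{AHV04}
P.~K. Agarwal, S.~Har-Peled, and K.~R. Varadarajan.
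Approximating extent measures of points.
\emph{J. ACM}, 51(4):606--635, 2004.

\bibitem[BDHR26]{BDHR26}
L.~Blank, A.~Driemel, S.~Har-Peled, and M.~Richter.
The quick dog jumps the log. arXiv:2607.09917, 2026.

\bibitem[BDS14]{BDS14}
M.~Buchin, A.~Driemel, and B.~Speckmann.
Computing the Fr\'echet distance with shortcuts is NP-hard.
In \emph{Proc. 30th Sympos. Comput. Geom.}, 2014. arXiv:1307.2097.

\bibitem[BFKKS15]{BFKKS15}
R.~Ben Avraham, O.~Filtser, H.~Kaplan, M.~J. Katz, and M.~Sharir.
The discrete and semicontinuous Fr\'echet distance with shortcuts via
approximate distance counting and selection.
\emph{ACM Trans. Algorithms}, 11(4), 2015. arXiv:1310.5245.

\bibitem[CD22]{CD22}
J.~Conradi and A.~Driemel.
On computing the $k$-shortcut Fr\'echet distance.
In \emph{Proc. 49th ICALP}, 2022. arXiv:2202.11534.

\bibitem[CK95]{CK95}
P.~B. Callahan and S.~R. Kosaraju.
A decomposition of multidimensional point sets with applications to
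$k$-nearest-neighbors and $n$-body potential fields.
\emph{J. ACM}, 42(1):67--90, 1995.

\bibitem[DH13]{DH13}
A.~Driemel and S.~Har-Peled.
Jaywalking your dog: Computing the Fr\'echet distance with shortcuts.
\emph{SIAM J. Comput.}, 42(5):1830--1866, 2013. arXiv:1107.1720.

\bibitem[DHW12]{DHW12}
A.~Driemel, S.~Har-Peled, and C.~Wenk.
Approximating the Fr\'echet distance for realistic curves in near linear
time. \emph{Discrete Comput. Geom.}, 48(1):94--127, 2012.

\bibitem[Dri13]{Dri13}
A.~Driemel.
\emph{Realistic Analysis for Algorithmic Problems on Geographical Data}.
PhD thesis, Utrecht University, 2013.

\bibitem[FJ84]{FJ84}
G.~N. Frederickson and D.~B. Johnson.
Generalized selection and ranking: Sorted matrices.
\emph{SIAM J. Comput.}, 13(1):14--30, 1984.

\bibitem[FNPR24]{FNPR24}
E.~Fox, A.~Nayyeri, J.~J. Perry, and B.~Raichel.
Fr\'echet edit distance.
In \emph{Proc. 40th Sympos. Comput. Geom.}, 2024. arXiv:2403.12878.

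\end{thebibliography}

\end{document}
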